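\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[The Blaschke condition for Randers metrics]
{On the Blaschke condition for Randers metrics and perfect lenses in
stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C22, 53C24, 53C50, 53C60}
\keywords{Randers metrics, Blaschke manifolds, Katok metrics, stationary
Lorentzian manifolds, light rays, Fermat metric}

\begin{document}
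\begin{abstract}
We study Randers metrics whose injectivity radius equals their diameter.
If the return trip from a cut point is as long as the outward one, we prove
that the metric is a Riemannian Blaschke metric plus an exact one-form. We
also classify the Zoll Randers metrics on non-simply connected manifolds.
Then we consider the conformally standard stationary spacetimes in which the
light emitted at any event is refocused at a single event. Their Fermat
metrics satisfy a sharp volume inequality and, in space dimension at least
three, equality holds exactly for the Katok metrics, up to scale and exact
forms. If source and image can be interchanged, the spacetime is conformal to
the Einstein static universe, in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

Caponio, Javaloyes and Masiello \cite{CJM} attached to every conformally
standard stationary spacetime a Randers metric, the \emph{Fermat metric}. Its
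geodesics are the spatial projections of the light rays and its length is the
travel time. They used it to find infinitely many light rays from an event to
an observer, and they pointed out that the projections of these rays need not
be distinct, the round sphere being the standard example. On the round sphere
all the rays leaving a point meet again at one point, so that the spacetime
acts as a perfect lens. We ask which stationary spacetimes do the same.

In the static case this is Blaschke's wiedersehen problem. The answer, that
only the round sphere occurs, is due to Green in dimension two and to Berger,
Kazdan, Weinstein and Yang in general (see \cite{Besse,Berger,Yang}). A recent
preprint \cite{OAI} treats all the Riemannian manifolds whose injectivity
radius equals the diameter. In the stationary case there are further examples.
The Katok metrics \cite{Katok,Ziller} are the Fermat metrics of the Einstein
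static universe with respect to rotating observers, and they are perfect
lenses too. Bao, Robles and Shen \cite{BRS} characterized them among the
Randers metrics by the constancy of the flag curvature. Here no assumption is
made on the curvature. For deformations of the Einstein universe which are not
stationary we refer to \cite{Guillemin}.

We fix some notation and we refer to \cite{BCS} for Finsler geometry.
Throughout, $M$ is a closed connected manifold of dimension $n\geq2$, and
\[
F(x,y)=\sqrt{h(x)[y,y]}+\omega(x)[y],\qquad \|\omega\|_x<1,
\]
is a smooth Randers metric on $M$. We write $L$ and $\dist$ for the length and
the (non-symmetric) distance of $F$, and $\bar c$ for a curve $c$ run
backwards. We say that $F$ is a \emph{Blaschke metric} of diameter $D$ if
$\dist\leq D$ and every geodesic segment of length $D$ is minimizing. Such a
metric is \emph{reciprocal} if $\dist(p,q)=D$ implies $\dist(q,p)=D$.

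Our results are the following.
\begin{itemize}
\item[(A)] If $F$ is a reciprocal Blaschke metric, then $\omega$ is exact and
$h$ is a Blaschke metric (Theorem~\ref{blaschke}). If $F$ is Zoll and $M$ is
not simply connected, then $\omega$ is exact and $(M,h)$ is a round projective
space (Theorem~\ref{zoll}).
\item[(B)] If source and image can be interchanged in a perfect lens, then
$\omega$ is exact and $(M,h)$ is a round sphere (Theorem~\ref{reciprocal}).
\item[(C)] Every perfect lens satisfies a sharp volume inequality. For
$n\geq3$ its extremals are the Katok metrics, up to scale and exact forms
(Theorem~\ref{volume}).
\end{itemize}

The idea behind (A) and (B) is to compare each geodesic with its reverse and
to average over the Liouville measure. It is adapted from the study of
reversible simple magnetic systems by Dairbekov, Paternain, Stefanov and
Uhlmann \cite{DPSU}. The analytic tool in (C) is the inequality of Berger and
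Kazdan. What makes it sharp here is that, in the conformal gauge which defines
the Fermat metric, a Katok metric has constant tidal curvature along each
light ray, although the constant depends on the ray.

These results fall short of a complete classification. We do not prove that
every perfect lens is of Katok type. Theorem~\ref{volume} only reduces this
question, for $n\geq 3$, to a reverse inequality (Remark~\ref{open}).

\section{The return time on a Randers manifold}

Let $SM$ be the unit tangent bundle of $h$ and let $\mu$ be its Liouville
measure, normalized to have mass one. Parameterized by $h$-arclength, the
geodesics of $F$ are the solutions of
\begin{equation}\label{magnetic}
\nabla_{\dot x}\dot x=Y\dot x,\qquad h[Yv,w]=-\de\omega[v,w],
\end{equation}
where $\nabla$ is the Levi-Civita connection of $h$. Let $\psi_s$ be the flow
of \eqref{magnetic} on $SM$ and let $X$ be its generator. The field $X$ is the
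sum of the geodesic spray of $h$ and of a vertical field which, $Y$ being
skew-symmetric, is an infinitesimal rotation of each fiber. Hence $\psi_s$
preserves $\mu$.

For $v\in SM$ we denote by $c_v$ the geodesic with initial direction $v$,
parameterized by $F$-arclength, and by $c_v^t$ its restriction to $[0,t]$. We
regard $\omega$ as a function on $SM$. It is odd on each fiber, so that
\[
\nu=(1+\omega)\,\mu
\]
is a probability measure of full support.

\begin{proposition}\label{mean}
For every $t>0$,
\begin{equation}\label{return}
\int_{SM}L\big(\bar c_v^{\,t}\big)\,\de\nu(v)=t.
\end{equation}
In particular, if $L(\bar c_v^{\,t})\geq t$ for all $v$, then for all $v$ we
have $L(\bar c_v^{\,t})=t$ and $\int_{c_v^t}\omega=0$.
\end{proposition}
\begin{proof}
The parameterization by $F$-arclength corresponds to the flow $\varphi_t$ of
$X/(1+\omega)$, which preserves $\nu$. The $h$-length of $c_v^t$ is
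\[
\ell_t(v)=\int_0^t\frac{\de\tau}{1+\omega(\varphi_\tau v)},
\]
and therefore $\int\ell_t\,\de\nu=t\int(1+\omega)^{-1}\de\nu=t$. Since
\[
t=\ell_t(v)+\int_{c_v^t}\omega,\qquad
L\big(\bar c_v^{\,t}\big)=\ell_t(v)-\int_{c_v^t}\omega=2\ell_t(v)-t,
\]
we obtain \eqref{return}. The last assertion follows because the integrand in
\eqref{return} is continuous and $\nu$ has full support.
\end{proof}

\begin{lemma}\label{closed}
Assume that, for every $v\in SM$, the reverse of some initial arc of $c_v$ is
a geodesic of $F$ up to parameterization. Then $\de\omega=0$.
\end{lemma}
\begin{proof}
When a curve is reversed, the left-hand side of \eqref{magnetic} is unchanged
and the right-hand side changes sign. Hence $Yv=0$ for all $v\in SM$.
\end{proof}

\begin{remark}\label{exact}
If $\omega$ is closed, $F$ and $h$ have the same unparameterized geodesics. If
$\omega=\de f$, they also have the same minimizing curves, and
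\[
\dist(p,q)+\dist(q,p)=2\dist_h(p,q).
\]
\end{remark}

\section{On the Blaschke and Zoll conditions}

We shall use the following Riemannian results. A Blaschke metric on a manifold
homeomorphic to a sphere, or on a non-simply connected manifold, has constant
curvature, and in the second case the manifold is $\R P^n$
\cite{Besse,Berger,Yang}. According to \cite{OAI}, every Riemannian Blaschke
manifold is, up to scale, a compact symmetric space of rank one. This last
result enters only in the final sentence of the next statement.

\begin{theorem}\label{blaschke}
Let $F$ be a reciprocal Blaschke Randers metric of diameter $D$. Then $\omega$
is exact and $h$ is a Blaschke metric of diameter $D$. Hence $(M,h)$ is a
compact symmetric space of rank one.
\end{theorem}
\begin{proof}
For every $v$ we have $\dist(c_v(0),c_v(D))=D$, and so
\[
L\big(\bar c_v^{\,D}\big)\geq\dist(c_v(D),c_v(0))=D.
\]
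By Proposition~\ref{mean} equality holds for all $v$. Thus every
$\bar c_v^{\,D}$ is minimizing, and Lemma~\ref{closed} gives $\de\omega=0$.

Proposition~\ref{mean} also says that the integral of $\omega$ vanishes on
every geodesic segment of length $D$. Its integrals over the arcs of a
geodesic are therefore bounded, and so it has zero period on every closed
geodesic. Each non-trivial free homotopy class contains a closed geodesic.
Hence $\omega$ is exact.

By Remark~\ref{exact}, $\dist_h\leq D$. The segments $c_v^D$ have $h$-length
$D$, so they are all the $h$-geodesic segments of length $D$. They minimize
for $F$, and then for $h$.
\end{proof}

\begin{remark}\label{katok}
A Blaschke metric is reciprocal if all its geodesics are periodic with period
$2D$, since both halves of a closed geodesic are then minimizing. On the other
hand reciprocity cannot be omitted. Let $W$ be a Killing field of norm less
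than one on a compact symmetric space of rank one. The \emph{Katok metric}
with wind $W$ is the Randers metric whose unit balls are the Riemannian ones
translated by $W$. Its geodesics and its forward balls are the Riemannian ones
carried by the flow of $W$, so it is a Blaschke metric. For suitable $W$ it
has finitely many closed geodesics \cite{Ziller}, and then it does not satisfy
the conclusion of Theorem~\ref{blaschke}.
\end{remark}

On a non-simply connected manifold no assumption on the cut locus is needed.
Recall that $F$ is \emph{Zoll} if all the geodesics $c_v$ are periodic with
the same least period.

\begin{theorem}\label{zoll}
Let $F$ be a Zoll Randers metric on a non-simply connected manifold $M$. Then
$\omega$ is exact and $(M,h)$ is a round real projective space.
\end{theorem}
\begin{proof}
Let $l$ be the least period. As $SM$ is connected, the loops $c_v^l$ are all
freely homotopic. The shortest loop in a non-trivial free homotopy class is an
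iterate of one of them. It follows that the loops $c_v^l$ are not
contractible, and that every non-contractible loop has length at least $l$.

In particular $L(\bar c_v^{\,l})\geq l$ for all $v$, and equality holds by
Proposition~\ref{mean}. Each $\bar c_v^{\,l}$ is then a shortest
non-contractible loop, hence a geodesic, and $\de\omega=0$ by
Lemma~\ref{closed}. Moreover $\omega$ has zero period on each $c_v^l$, hence
on every loop. So $\omega$ is exact, and $F$ and $h$ give the same length to
every loop.

Any two points lie on a closed $h$-geodesic of length $l$, so
$\dist_h\leq l/2$. Suppose that the endpoints of half a closed geodesic were
joined by a path of $h$-length less than $l/2$. Together with the two halves,
this path would form two loops shorter than $l$, at least one of them
non-contractible, which is impossible. Thus $h$ is a Blaschke metric on a
non-simply connected manifold.
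\end{proof}

\section{The Fermat metric of a perfect lens}

\subsection{Light rays and Jacobi fields}
After a conformal change, a conformally standard stationary spacetime with
Fermat metric $F$ is
\begin{equation}\label{gauge}
\M=M\times\R,\qquad g=h-(\de t-\omega)^2,
\end{equation}
see \cite[\S4.2]{CJM}. In this gauge $g[\partial_t,\partial_t]=-1$. We
parameterize future-pointing lightlike geodesics $z=(x,t)$ affinely and in
such a way that $g[\dot z,\partial_t]=-1$. By Fermat's principle, $x$ is then a
solution of \eqref{magnetic} with unit $h$-speed, and $\dot t=F(x,\dot x)$.

Let $v=\dot x(0)$. In a parallel orthonormal frame of the screen bundle
$\dot z^\perp/\R\dot z$, the Jacobi equation reads $J''+R_v(s)J=0$, where
$R_v(s)$ is a symmetric matrix of order $n-1$. Let $\J_v(\sigma,s)$ be the
matrix solution which vanishes at $s=\sigma$ and has derivative $I$ there, and
put
\[
j(v,s)=|\det\J_v(0,s)|,\qquad\text{so that}\quad
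|\det\J_v(\sigma,s)|=j(\psi_\sigma v,s-\sigma).
\]

The projection $\M\to M$ induces an isometry of the screen onto
$TM/\R\dot x$. Indeed $\dot z$ is the sum of $\partial_t$ and of the lift of
$\dot x$ orthogonal to $\partial_t$, so each class in the screen has a unique
representative orthogonal to $\partial_t$, and this is the lift of a vector
$h$-orthogonal to $\dot x$. Consequently, for $p\in M$, the map which sends
$(s,v)\in(0,+\infty)\times S_pM$ to the base point of $\psi_sv$ has Jacobian
$j(v,s)$ with respect to the volume of $h$. In particular the conjugate points
of $z$ correspond to those of the Fermat geodesic $x$.

\begin{definition}
Let $M$ be simply connected. The spacetime $\M$ is a \emph{perfect lens} if
for every event $e$ there is an event $A(e)$ which is the first conjugate
point of $e$ on every future-pointing light ray leaving $e$.
\end{definition}

This is a conformally invariant condition. By stationarity,
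\[
A(p,t)=\big(a(p),\,t+T(p)\big).
\]
Thus a source at rest at $p$ has an image at rest at $a(p)$. For $v\in SM$ let
$\ell(v)$ be the $h$-length of $c_v$ from its origin to the image of the
origin. All the rays from one event meet at one event, so
\begin{equation}\label{vanish}
\J_v(0,\ell(v))=0.
\end{equation}

\begin{lemma}\label{sphere}
For a perfect lens and for every $p\in M$, the map $(\tau,v)\mapsto c_v(\tau)$
is a diffeomorphism from $(0,T(p))\times S_pM$ onto $M\setminus\{p,a(p)\}$,
the segments $c_v^{T(p)}$ are minimizing, and $M$ is homeomorphic to $S^n$.
\end{lemma}
\begin{proof}
Collapsing each end of $[0,T(p)]\times S_pM$ to a point, we get a continuous
map $S^n\to M$. It is a local homeomorphism at the first pole, and a local
diffeomorphism between the poles because there are no conjugate points there.
The map $v\mapsto\psi_{\ell(v)}v$ from $S_pM$ to $S_{a(p)}M$ is continuous and
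injective, hence a homeomorphism by invariance of domain. Using the short
geodesics which end at $a(p)$, we see that our map is a local homeomorphism at
the second pole as well. So it is a covering, and a homeomorphism since $M$ is
simply connected.

A minimizing geodesic from $p$ has no conjugate point in its interior, so its
length is at most $T(p)$. The injectivity just proved then gives
$\dist(p,c_v(\tau))=\tau$ for $0\leq\tau\leq T(p)$.
\end{proof}

\begin{lemma}\label{isometry}
For a perfect lens, $A^*g=g$, the function $\ell$ is smooth and invariant
under $\psi_s$, and
\begin{equation}\label{symmetry}
j(v,s)=j\big(\psi_sv,\ell(v)-s\big),\qquad 0\leq s\leq\ell(v).
\end{equation}
\end{lemma}
\begin{proof}
The first conjugate parameter $\ell$ is continuous, by the Morse index
theorem. By \eqref{vanish}, the matrix $P=\partial_s\J_v(0,\ell(v))$ is
invertible. So, in a local smooth choice of frames, $\ell(v)$ is a simple zero
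of some entry of $\J_v(0,\cdot)$. The implicit function theorem shows that
$\ell$ is smooth, and then so is $A$.

Along a light ray $z$ we have $A(z(s))=z\big(s+\ell(\psi_sv)\big)$. Hence
$\de A[\dot z]$ is a multiple of $\dot z$ at the image point. Thus $A^*g$
vanishes on the light cone of $g$, and $A^*g=\lambda g$ for some function
$\lambda$. Since $\de A[\partial_t]=\partial_t$, we get $\lambda=1$. It
follows that $g[\de A[\dot z],\partial_t]=g[\dot z,\partial_t]=-1$, so the
multiple is one. This means that $\ell(\psi_sv)$ does not depend on $s$.

Write $\ell=\ell(v)$. We now know that $\J_v(\sigma,\sigma+\ell)=0$ for all
$\sigma$. Let $C$ be the matrix solution with $C(0)=I$ and $C'(0)=0$. We have
$\partial_\sigma\J_v(0,s)=-C(s)$, so differentiating at $\sigma=0$ gives
$C(\ell)=P$. The Wronskian $C^T\partial_s\J_v(0,\cdot)-(C')^T\J_v(0,\cdot)$ is
constantly $I$, and at $s=\ell$ this reads $P^TP=I$. Comparing initial data at
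$\ell$, and using the constancy of the Wronskian once more, we find
\[
\J_v(0,s)=\J_v(\ell,s)\,P=-\J_v(s,\ell)^TP.
\]
Taking determinants we obtain \eqref{symmetry}.
\end{proof}

\subsection{Reciprocal lenses}
Let $\E=S^n\times\R$, with the metric $g_{\E}=h_{S^n}-\de t^2$, be the
Einstein static universe. We first consider the lenses in which a source
placed at the image of $p$ has its image at $p$.

\begin{theorem}\label{reciprocal}
Let $\M$ be a perfect lens such that $a\circ a$ is the identity. Then $\omega$
is exact and $(M,h)$ is a round sphere. Hence $\M$ is conformal to $\E$, by a
map which sends $\partial_t$ to a constant multiple of $\partial_t$.
\end{theorem}
\begin{proof}
We have $A^2(p,t)=(p,t+l(p))$, where $l=T+T\circ a$. This map preserves $g$
and $\partial_t$, hence the one-form $\de t-\omega$. So $l$ is constant.

For $v\in S_pM$, the curve $c_v^l$ goes from $p$ to $a(p)$ and back to $p$. By
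Lemma~\ref{sphere},
\[
L\big(\bar c_v^{\,l}\big)\geq\dist(p,a(p))+\dist(a(p),p)=T(p)+T(a(p))=l.
\]
By Proposition~\ref{mean} equality holds for all $v$. So the reverse of each
of the two pieces is minimizing. Lemma~\ref{closed} gives $\de\omega=0$, and
$\omega=\de f$ because $M$ is simply connected.

By Remark~\ref{exact} the segments $c_v^{T(p)}$ are $h$-minimizing, of
$h$-length $l/2$, and by Lemma~\ref{sphere} they cover $M$. Thus $h$ is a
Blaschke metric on a topological sphere, and so it is round. Finally
$g=h-(\de(t-f))^2$.
\end{proof}

\subsection{A sharp volume inequality}
We now drop reciprocity. Let $\sigma_k$ be the volume of the unit $k$-sphere.
Recall that $\vol(M,h)$ is the Holmes--Thompson volume of $F$.

\begin{theorem}\label{volume}
For every perfect lens,
\begin{equation}\label{main}
\vol(M,h)\geq\sigma_n\int_{SM}\Big(\frac{\ell(v)}{\pi}\Big)^n\de\mu(v).
\end{equation}
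If $n\geq3$, the following are equivalent:
\begin{itemize}
\item[(i)] equality holds in \eqref{main};
\item[(ii)] $\M$ is conformally flat;
\item[(iii)] up to a diffeomorphism, a constant factor and the addition of an
exact one-form, $F$ is a Katok metric on $S^n$.
\end{itemize}
\end{theorem}

The proof uses the Berger--Kazdan inequality, which is a statement about the
equation $J''+R(s)J=0$ with $R(s)$ symmetric of order $n-1$ (see
\cite[Appendices D and E]{Besse} and \cite[Lemma 10]{Croke}). If
$\J(0,s)$ is invertible for $0<s<r$, then
\begin{equation}\label{BK}
\int_0^r\!\!\int_\sigma^r|\det\J(\sigma,s)|\,\de s\,\de\sigma\geq
\frac{\pi\,\sigma_n}{2\,\sigma_{n-1}}\Big(\frac r\pi\Big)^{n+1},
\end{equation}
with equality if and only if $R=(\pi/r)^2I$ on $[0,r]$.

\begin{proof}[Proof of Theorem~\ref{volume}]
For $\tau\in[0,1]$ put
\[
I(\tau)=\int_{SM}\ell(v)\,j\big(v,\tau\ell(v)\big)\,\de\mu(v).
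\]
By Lemma~\ref{sphere}, $\vol(M,h)=\int_{S_pM}\int_0^{\ell(v)}j(v,s)\,\de s\,\de v$
for every $p$. Averaging over $p$, we get
\begin{equation}\label{volI}
\vol(M,h)=\sigma_{n-1}\int_0^1I(\tau)\,\de\tau.
\end{equation}
Since $\ell$ is smooth and invariant, the flow of $\ell X$ preserves both
$\mu$ and $\ell$. Hence \eqref{symmetry} gives $I(\tau)=I(1-\tau)$.

Apply \eqref{BK} to $R_v$, with $r=\ell(v)$, and divide by $\ell(v)$. We
obtain
\[
\int_0^1\!\!\int_0^{1-\rho}\ell\; j\big(\psi_{\rho\ell}v,\tau\ell\big)\,
\de\tau\,\de\rho\geq\frac{\sigma_n}{2\sigma_{n-1}}\Big(\frac{\ell}{\pi}\Big)^n,
\qquad\ell=\ell(v).
\]
Integrating with respect to $\mu$, and using the invariance again,
\[
\frac12\int_0^1I(\tau)\,\de\tau=\int_0^1(1-\tau)I(\tau)\,\de\tau\geq
\frac{\sigma_n}{2\sigma_{n-1}}\int_{SM}\Big(\frac{\ell}{\pi}\Big)^n\de\mu.
\]
Together with \eqref{volI} this is \eqref{main}. By continuity, equality holds
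if and only if
\begin{equation}\label{scalar}
R_v\equiv\big(\pi/\ell(v)\big)^2I\qquad\text{for all }v\in SM.
\end{equation}

(i)$\Rightarrow$(ii). The Weyl tensor of $g$ induces on each screen the
trace-free part of $R_v$, which is zero by \eqref{scalar}. So the sectional
form of the Weyl tensor vanishes on all the degenerate planes. An algebraic
curvature tensor with this property has constant curvature \cite{DN}. Being
trace-free, the Weyl tensor is zero. As $\dim\M\geq4$, $\M$ is conformally
flat.

(ii)$\Rightarrow$(iii). Since $\M$ is simply connected, there is a conformal
local diffeomorphism $\delta\colon\M\to\E$, which we can take to preserve the
time orientation. By Liouville's theorem, $\delta$ maps $\partial_t$ to a
conformal Killing field $Z\in\mathfrak{so}(2,n+1)$ of $\E$.

The slices $M\times\{s\}$ are spacelike, because $\|\omega\|<1$. Composing
$\delta$ on a slice with the projection onto $S^n$ we get a local
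diffeomorphism, hence a diffeomorphism. So the image of the slice is the graph
of a $1$-Lipschitz function $u_s\colon S^n\to\R$. As $\partial_t$ is timelike
and future-pointing, $\partial u_s/\partial s>0$. Hence $\delta$ is injective.

By Lemma~\ref{isometry}, a light ray of $\M$ has infinitely many points
conjugate to a given one, both in the future and in the past. Conjugate points
of light rays are conformally invariant, and in $\E$ they are spaced by a time
$\pi$. Thus the time of $\E$ is unbounded above and below on $\delta(\M)$. By
the Lipschitz bound, $u_s\to\pm\infty$ uniformly as $s\to\pm\infty$. Therefore
$\delta$ is onto, and $Z$ is timelike on the whole of $\E$.

The field $Z$ descends to $S^n\times(\R/2\pi\mathbb Z)$. There its flow
preserves $\hat g=g_{\E}/|g_{\E}[Z,Z]|$ and the Riemannian metric
$\hat g+2\hat g[Z,\cdot]^2$. The closure of the flow is then a compact
connected subgroup of the conformal group $SO_0(2,n+1)$, so it is conjugate
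into $SO(2)\times SO(n+1)$. After a conformal transformation of $\E$ we can
thus assume that $Z=\kappa(\partial_t+W)$, where $\kappa>0$ and $W$ is a
Killing field of $S^n$. Since $Z$ is timelike, $|W|<1$.

Now $\delta$ is an isometry from $(\M,g)$ to $(\E,\hat g)$ sending
$\partial_t$ to $Z$. The Fermat metric of $(\E,\hat g,Z)$ with respect to the
slice $S^n\times\{0\}$ is $\kappa^{-1}$ times the Katok metric with wind $-W$.
A change of slice adds an exact one-form to the Fermat metric. This proves
(iii).

(iii)$\Rightarrow$(i). Condition \eqref{scalar} is not affected by a rescaling
or by a change of slice. So it is enough to verify it on $\E$ for
\[
Z=\partial_t+W,\qquad \hat g=g_{\E}/Q,\qquad Q=1-|W|^2.
\]
Consider the light ray $\theta\mapsto(\gamma(\theta),\theta)$, where $\gamma$
is a great circle with unit speed. The number
$e=1-h_{S^n}[W,\gamma']$ is constant and positive, and the normalized affine
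parameter of $\hat g$ is given by $\de s=e\,\de\theta/Q$. Jacobi fields on the
screen are conformally invariant, and parallel unit screen vectors are
multiplied by $\sqrt Q$. Therefore
\begin{equation}\label{jacobikatok}
\J(s_0,s)=\frac{e\,\sin(\theta-\theta_0)}{\sqrt{Q(\theta)Q(\theta_0)}}\,I.
\end{equation}

As $W$ is linear, $Q(\theta)=|S(\cos\theta,\sin\theta)|^2$ for a positive
definite symmetric $2\times2$ matrix $S$. Let $\vartheta$ be the polar angle
of $S(\cos\theta,\sin\theta)$ and let $\Delta=\det S$. Then
\[
\de\vartheta=\frac{\Delta\,\de\theta}{Q},\qquad
\sin(\vartheta-\vartheta_0)=
\frac{\Delta\sin(\theta-\theta_0)}{\sqrt{Q(\theta)Q(\theta_0)}}.
\]
Hence $s-s_0=(e/\Delta)(\vartheta-\vartheta_0)$, and \eqref{jacobikatok}
becomes
\[
\J(s_0,s)=\frac e\Delta\,\sin\Big(\frac\Delta e\,(s-s_0)\Big)I.
\]
This is \eqref{scalar}, with $\ell=\pi e/\Delta$.
\end{proof}

\begin{remark}\label{open}
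By Theorem~\ref{volume}, a perfect lens with $n\geq3$ is of Katok type if and
only if it satisfies the reverse of \eqref{main}. In Berger's Riemannian
argument $\ell$ is constant, and the reverse inequality comes from the
Weinstein--Yang computation of the volume. For a Katok metric with $W\neq0$
the function $\ell=\pi e/\Delta$ is not constant, so the volume and the mean
of $\ell$ do not suffice for this purpose. We have not been able to prove the
reverse inequality when $a\circ a$ is different from the identity.
\end{remark}

\end{document}
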